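\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\var}{\mathcal{V}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\rel}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

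\begin{document}
\title{Primitive ideals and elementary modifications of filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ginzburg's {\it Irreducibility theorem} concerns filtered algebras $A$ such that $\gr A$ is commutative and has finitely many symplectic leaves. It asserts that every primitive ideal of $A$ has the closure of one leaf as its associated variety. We give a short proof that needs no microlocalization, completions or sheaves. One explicit operation on good filtrations is iterated, and unique factorization in a polynomial ring forces the process to stabilize. In an independent second part we give a self-contained proof of Ginzburg's {\it generalized Duflo theorem}.
\end{abstract}
\maketitle
{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}
\subsection{}
Let $A$ be a filtered algebra such that $\gr A$ is commutative. The basic geometric invariant of a two-sided ideal $I\subset A$ is its {\it associated variety} $\var(I)$, the zero set of $\gr I$. Annihilators of simple modules, called {\it primitive} ideals, are prime. But primeness is easily lost on passing to $\gr$. For instance, the domain $\C[x,x^{-1}]$, with $x^{\pm1}$ placed in degree one, degenerates to $\C[x,y]/(xy)$.

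For the enveloping algebra $\U\g$ of a semisimple Lie algebra, the associated variety of a primitive ideal is nevertheless irreducible. This is due to Borho--Brylinski \cite{BoBr}, Joseph \cite{J} and Kashiwara--Tanisaki \cite{KT}. Vogan \cite{Vo} later found a direct argument, and another proof goes through $W$-algebras \cite{Lo1}. Ginzburg \cite{Gi} extended the result to algebras for which $\Spec(\gr A)$ has finitely many symplectic leaves. Our purpose is to give an elementary proof of Ginzburg's theorem.

The simplest earlier proof that we know is Vogan's, as adapted in \cite{Gi} and worked out in detail by Martino \cite{Ma}. It has four ingredients. The leaves are shown to be algebraic \cite{BrGo}. The module $A/I$ is microlocalized along an open leaf of $\var(I)$. Grothendieck's coherence theorem \cite[5.11.1]{EGA}, together with an analysis of embedded primes, shows that the outcome is finitely generated. Finally, a theorem on Gelfand--Kirillov dimension \cite{BoKr} shows that $A/I$ embeds in its microlocalization.

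None of the four is used below. Given a good filtration and a component of $\var(I)$, we lower by one the degree of each element whose symbol is generically zero on that component, and we repeat. A single short exact sequence controls the process. The deepest algebraic fact required is Noether normalization.

\subsection{}
Two ideas are retained from \cite{Vo} and \cite{Gi}: one should look for a better filtration on $A/I$, and the even dimension of the leaves provides a gap of codimension two. The operation on filtrations is the elementary modification used by Langton \cite{La} for degenerating families of sheaves. Our termination argument is modeled on the one in that theory, cf.\ \cite[\S2.B]{HL}. Related ascending chains of good filtrations occur in Losev's work on Harish-Chandra modules \cite[\S3]{Lo2}, where they are combined with $W$-algebras and microlocalization. What we add is the observation that the modifications alone prove the theorem.

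\subsection{}
The paper \cite{Gi} also generalizes Duflo's theorem \cite{Du} to algebras with a triangular structure. The proof there uses the Jacquet functor and a category $\oo$ of bimodules, and it quotes Gabber's {\it Separation theorem} without proof. In \S\S4--5, which are independent of \S3, we prove this result as well. We follow Ginzburg in applying separation and the Artin--Rees lemma to bimodules, but a single finite-dimensional quotient space of $A$ replaces the Jacquet functor and the bimodule category.

A proof of the Separation theorem is included. It borrows interpolating filtrations from Laurent's theory of slopes \cite{Lau}, a finiteness argument from the theory of Gr\"obner fans \cite{ACG}, and the use of traces from \cite{Ga}. We have not seen Gabber's own proof of the Separation theorem and claim no priority for ours.

\section{Main results}
\subsection{}\label{setup}
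All algebras are unital and defined over $\C$. Let $0=A_{-1}\subset A_0\subset A_1\subset\ldots$ be an exhaustive algebra filtration on $A$, with $1\in A_0$. Suppose that $\gr A=\C[X]$ for a reduced affine variety $X$. The spaces $A_i$ may have infinite dimension.

Let $\ell\geq1$ be maximal such that $[A_i,A_j]\subset A_{i+j-\ell}$ for all $i,j$. The commutator induces a Poisson bracket of degree $-\ell$ on $\gr A$ (the zero bracket if $A$ is commutative). Hamiltonian flows then partition $X$ into {\it symplectic leaves}. We use only their defining properties: a leaf is a connected complex manifold of even dimension, injectively immersed in $X$, whose tangent spaces are spanned by the vector fields $\{f,-\}$, $f\in\gr A$.

The following result is proved in \S3.

\begin{theorem}[Irreducibility theorem]\label{irr}
Suppose that $X$ is a finite union of symplectic leaves. If $I\subset A$ is a prime ideal, in particular if it is primitive, then $\var(I)$ is irreducible and is the closure of one symplectic leaf.
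\end{theorem}

The classical case is obtained by taking for $A$ a central reduction of $\U\g$, so that $X$ is the nilpotent cone.

\subsection{}\label{tri}
For the second result we drop the assumptions of \S\ref{setup}. Let $A=\bigoplus_{i\in\Z}A(i)$ be a graded algebra with an element $\delta$ such that $\ad\delta$ acts on $A(i)$ by the scalar $i$. Let $A^\pm=\C\oplus\bar A^\pm$ be finitely generated graded subalgebras, with $\bar A^+$ in positive and $\bar A^-$ in negative degrees. Assume that $A=A^+VA^-$ for a finite-dimensional subspace $V$.

In the terminology of \cite{Gi}, these data form a {\it commutative triangular structure} if $A^+$ and $A^-$ are commutative. They form a {\it noncommutative triangular structure} if $A$ has an exhaustive algebra filtration $0=A_{-1}\subset A_0\subset\ldots$ with the following properties:
\begin{itemize}
\item $\gr A$ is finitely generated as a $(\gr A^+,\gr A^-)$-bimodule;
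\item $\delta\in A_1$, and its class in $A_1/A_0$ is central in $\gr A$;
\item the algebras $\gr A^\pm$ are commutative, are generated in degrees $\leq1$, and have finite-dimensional homogeneous components.
\end{itemize}
Write $\oo$ for the category of finitely generated left $A$-modules on which $\bar A^-$ acts locally nilpotently.

\begin{theorem}[Generalized Duflo theorem]\label{duflo}
Let $A$ have a triangular structure of either kind. Then $A$ has finite length as a bimodule over itself, and the following three classes of ideals coincide: primitive ideals, prime ideals, and annihilators of simple objects of $\oo$.
\end{theorem}

\section{Proof of Theorem \ref{irr}}
\subsection{}
We begin with two standard observations. The zero set of an ideal $J$ of a commutative algebra is denoted by $Z(J)$.

\begin{lemma}\label{even}
Suppose that $X$ has finitely many leaves, and let $J\subsetneq\gr A$ be a Poisson ideal. Then $Z(J)$ is a union of leaves, and $\dim Z(J)$ is even.
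\end{lemma}

\begin{proof}
Let $f\in J$ and $y\in Z(J)$. All iterated derivatives of $f$ along Hamiltonian vector fields lie in $J$, so they vanish at $y$. Hence the restriction of $f$ to the leaf through $y$ has zero Taylor series at $y$, and is zero. Thus $Z(J)$ is a union of leaves. Finitely many immersed manifolds of smaller dimension cannot cover $Z(J)$, so $\dim Z(J)$ is the dimension of a leaf.
\end{proof}

Fix a prime ideal $I$. Put $R=A/I$, with the quotient filtration, and $B=\gr R$. Since $\gr I$ is a Poisson ideal, $B$ is a Poisson algebra, and Lemma \ref{even} applies to its Poisson ideals. Since $B$ is noetherian, $R$ is left and right noetherian.

A filtration $F$ on a left $R$-module $M$ is {\it good} if it is exhaustive and bounded below, $R_iF_n\subset F_{n+i}$, and $\gr^FM$ is finitely generated over $B$. By Bernstein's familiar argument, the set $\mathrm{Ch}(M):=\Supp\gr^FM$ does not depend on the good filtration.\footnote{Two good filtrations satisfy $F_{n-c}\subset\tilde F_n\subset F_{n+c}$ for some $c\geq0$ and all $n$. The symbol of $a\in R_e$ vanishes on $\Supp\gr^FM$ if and only if $a^kF_n\subset F_{n+ke-1}$ for some $k$ and all $n$. In that case the same holds for $\tilde F$, with $(2c+1)k$ in place of $k$.} Using induced filtrations, one sees that $\mathrm{Ch}(M')\subset\mathrm{Ch}(M)$ for $M'\subset M$. By definition, $\mathrm{Ch}(R)=\var(I)$.

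\begin{lemma}\label{prime}
For any nonzero $a\in R$, one has $\mathrm{Ch}(Ra)=\var(I)$.
\end{lemma}

\begin{proof}
As a right ideal, $RaR$ is generated by finitely many elements $b_1,\ldots,b_k\in Ra$. An element $x$ with $xb_1=\ldots=xb_k=0$ satisfies $xRaR=0$, so $x=0$ because $R$ is prime. Hence $x\mapsto(xb_1,\ldots,xb_k)$ embeds the left module $R$ in $(Ra)^k$. Therefore $\mathrm{Ch}(R)\subset\mathrm{Ch}(Ra)\subset\mathrm{Ch}(R)$.
\end{proof}

\subsection{Proof of the theorem.}
Let $\fp$ be a minimal prime of $B$. We will show that $\var(I)=Z(\fp)$. This suffices: by Lemma \ref{even}, the irreducible variety $\var(I)$ is then a finite union of leaves, so it is the Zariski closure of one of them.

For a graded $B$-module $G$, put
\[
T(G)=\ker(G\to G_\fp),\qquad N(G)=G/T(G).
\]
These modules are graded, because the minimal prime $\fp$ is stable under the $\C^*$-action defined by the grading. Put $K=T(B)$ and $\fa=\ann_BK$.

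\step{Step 1: Codimension two.}
The ideal $\fp B_\fp$ is nilpotent, so $\sqrt K=\fp$. The ideal $K$ is finitely generated, so $\fa\not\subset\fp$. Both $K$ and $\fa$ are Poisson ideals. Indeed, $sb=0$ implies $s^2\{f,b\}=0$; and for $a\in\fa$, $b\in K$ we then get $\{f,a\}b=-a\{f,b\}=0$. By Lemma \ref{even}, the proper closed subset $Z(K+\fa)$ of $Z(K)=Z(\fp)$ is empty or has codimension $\geq2$.

By Noether normalization, $B/K$ is finite over a polynomial subalgebra $P$. Let $\fc$ be the intersection of $P$ with the image of $\fa$. Since $B/(K+\fa)$ is finite over its subring $P/\fc$, the set $Z(\fc)\subset\Spec P$ is empty or has codimension $\geq2$. Hence, for every $r\geq0$,
\begin{equation}\label{coprime}
\text{\it the ideal $\fc^r$ is nonzero, and its elements have no common irreducible factor.}
\end{equation}
Each module $N(G)\subset G_\fp$ is killed by $K$, so it is a $P$-module. It is torsion-free over $P$, since nonzero elements of $P$ are not nilpotent and therefore lie outside $\fp/K$.

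\step{Step 2: The modification.}
Let $F$ be a good filtration on the left module $R$. Write $G=\gr^FR$, $T=T(G)$ and $N=N(G)$. Define
\[
F'_n=\{x\in F_{n+1}\mid\text{the class of $x$ in $G_{n+1}$ belongs to $T$}\}.
\]
We have $R_iF'_n\subset F'_{n+i}$, because $T$ is a submodule. Moreover $F'_{n-1}\subset F_n\subset F'_n$, and
\begin{equation}\label{layers}
F_n/F'_{n-1}=N_n,\qquad F'_n/F_n=T_{n+1}.
\end{equation}
So, with $G'=\gr^{F'}R$ and $T(1)_n=T_{n+1}$, there is an exact sequence of graded $B$-modules
\[
0\longrightarrow N\longrightarrow G'\longrightarrow T(1)\longrightarrow0.
\]
In particular, $F'$ is good. Put $T'=T(G')$ and $N'=N(G')$. Since $N\cap T'=T(N)=0$, we obtain
\begin{equation}\label{key}
N\hookrightarrow N',\qquad T'\hookrightarrow T(1),\qquad N'/N\cong G'/(N+T')\cong T(1)/T'.
\end{equation}
Now start from $F^0_n=R_n$ and set $F^{r+1}=(F^r)'$. Write $T^r$ and $N^r$ for the modules attached to $F^r$. Thus $T^0=K$, and $B/K=N^0\subset N^1\subset N^2\subset\ldots$.

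\step{Step 3: The chain $N^r$ stabilizes.}
By \eqref{key}, each $T^r$ embeds in a shift of $K$, so it is killed by $\fa$. The same then holds for $N^{r+1}/N^r$. Hence $\fc^rN^r\subset N^0$.

Embed the finitely generated torsion-free $P$-module $N^0$ in a free module $P^m$. As $N^r$ is torsion-free and $N^r/N^0$ is torsion, this extends uniquely to an embedding $N^r\subset(\Frac P)^m$. Write a coordinate of an element of $N^r$ in lowest terms. Its denominator divides every element of $\fc^r$, so it is a constant, by \eqref{coprime}. Thus all the $N^r$ lie in the noetherian module $P^m$. In view of \eqref{key}, there is $r_0$ such that
\begin{equation}\label{stable}
N^{r+1}=N^r\quad\text{and}\quad T^{r+1}\cong T^r(1)\qquad\text{for all }r\geq r_0.
\end{equation}

\step{Step 4: The module $T^{r_0}$ is zero.}
Suppose not. By \eqref{stable}, there is $c$ such that $N^r_n=0$ for all $n\leq c$ and all $r$, whereas the lowest degree of $T^r$ tends to $-\infty$. So for some $r$ there is a nonzero element $a\in F^r_c$. The first equality in \eqref{layers} gives
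\[
a\in F^r_c=F^{r+1}_{c-1}=F^{r+2}_{c-2}=\ldots.
\]
It follows that any $b\in Ra\cap R_n$ lies in $F^k_{n-1}$ for $k\gg0$. The class of $b$ in $B_n$ therefore maps to zero in $N^k$. Since $B/K\to N^k$ is injective, this class belongs to $K$. We have shown that $\gr(Ra)\subset K$, whence $\mathrm{Ch}(Ra)\subset Z(\fa)$. But $Z(\fa)$ does not contain $Z(\fp)$, and this contradicts Lemma \ref{prime}.

\smallskip
Thus $\gr^{F^{r_0}}R=N^{r_0}$, a module killed by $K$. Computing $\mathrm{Ch}(R)$ with this filtration, we find $\var(I)\subset Z(K)=Z(\fp)$, as required.\qed

\begin{remark}
The closure may also be taken in the classical topology. Consider the smooth points of $\var(I)$ at which Hamiltonian vector fields span the tangent space. They form a Zariski open set, which is nonempty because $\var(I)$ contains a leaf of full dimension. This set is connected, since $\var(I)$ is irreducible, and each leaf meets it in an open subset. So it is contained in one leaf.
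\end{remark}

\section{The Separation theorem}
\subsection{}
The rest of the paper concerns Theorem \ref{duflo}. Let $\n$ be a finite-dimensional Lie algebra graded by positive integers. Fix a homogeneous basis $x_1,\ldots,x_m$, of weights $w_1,\ldots,w_m$, and put $S=\Sym\n$.

\begin{theorem}[Gabber; see {\cite[\S5]{Gi}}]\label{sep}
Let $M\neq0$ be a finitely generated $\U\n$-module with a linear operator $\theta$ such that $[\theta,x_i]=w_ix_i$. Assume one of the following:

{\rm(a)} $\n$ is abelian;

{\rm(b)} $M$ has an exhaustive filtration $F$, bounded below, such that $\n F_n+\theta F_n\subset F_{n+1}$ and $\gr^FM$ is finitely generated over $S$.

\noindent Then $\n M\neq M$.
\end{theorem}

Part (a) is the case $a=0$ of the next lemma.

\begin{lemma}\label{trace}
Let $a\geq0$, and let $L\neq0$ be a finitely generated $S[\hbar]/(\hbar^{a+1})$-module which is free over $\C[\hbar]/(\hbar^{a+1})$. Let $D$ be a $\C[\hbar]$-linear operator on $L$ with $[D,x_i]=\hbar^aw_ix_i$. Then $G=L/\hbar L$ satisfies $\n G\neq G$.
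\end{lemma}

\begin{proof}
Let $E=\sum w_ix_i\,\partial/\partial x_i$, and let $\fp\subset S$ be a minimal prime of $\Supp G$, with residue field $\kappa$. The quotient rule extends $D$ to $L_\fp$, and $[D,f]=\hbar^aE(f)$ for all $f\in S_\fp$. Choose a transcendence basis of $\kappa$ among the $x_i$. It generates an $E$-stable subfield $k\subset S_\fp$ with $[\kappa:k]<\infty$. The space $G_\fp$ has finite dimension over $k$, and a basis of it lifts to a basis of $L_\fp$ over $k[\hbar]/(\hbar^{a+1})$.

In this basis, $D$ is the sum of a matrix and of $\hbar^aE$, applied to coordinates. Commutators of matrices have trace zero, so $\hbar^aE(\tr f)=\hbar^a\tr E(f)$. Hence $E(\tau(f))=\tau(E(f))$, where $\tau$ denotes the trace on $G_\fp$ over $k$. A composition series of $G_\fp$ shows that $\tau$ is a positive integer multiple of the map $f\mapsto\tr_{\kappa/k}(f\bmod\fp)$. For $f\in\fp$ and $g\in S_\fp$ we get
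\[
\tau(gE(f))=E(\tau(gf))-\tau(fE(g))=0.
\]
The trace form of $\kappa/k$ is nondegenerate, so $E(\fp)\subset\fp$. Thus $\fp$ is graded by weight, and $\fp\subset\n S$. The origin therefore lies in $\Supp G$, and Nakayama's lemma gives $\n G\neq G$.
\end{proof}

\subsection{Proof of Theorem \ref{sep}(b).}
Assume that $\n M=M$. After doubling $\theta$ and the weights, we may suppose that all $w_i\geq2$. Choose finitely many elements $e_j\in F_{d_j}$ whose symbols generate $\gr^FM$. Present $M$ as the quotient of the free $\U\n$-module on the $e_j$ by a module of relations $\rel$. The free module has a basis of ordered {\it monomials} $\mu=x^\alpha e_j$. For $t\in[0,1]$, put
\[
|\mu|=d_j+\sum\alpha_i,\qquad w(\mu)=d_j+\sum w_i\alpha_i,\qquad\deg_t\mu=|\mu|-t\,w(\mu).
\]
Reordering a product of the $x_i$ creates only terms whose $\deg_t$ is smaller by at least $1$.

Let $M^t_{\leq c}$ and $M^t_{<c}$ be the spans in $M$ of the monomials with $\deg_t\leq c$ and $\deg_t<c$, respectively. Then $G_t=\bigoplus_{c\in\mathbb R}M^t_{\leq c}/M^t_{<c}$ is an $S$-module generated by the classes of the $e_j$. It vanishes if and only if each $e_j$ equals, in $M$, a combination of monomials of smaller $\deg_t$. This is an open condition on $t$. It fails at $t=0$, because $G_0=\gr^FM$. It holds at $t=1$, because $M=\n M$, $\deg_1e_j=0$, and all other monomials have $\deg_1<0$.

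So there is a largest $s$ with $G_s\neq0$, and $s<1$. We obtain a contradiction by proving both $\n G_s=G_s$ and $\n G_s\neq G_s$.

\step{Step 1: $\n G_s=G_s$.}
Order the monomials by comparing the tuples $(\deg_t\mu,\,-w(\mu),\,j,\,\alpha)$ lexicographically. Call the largest monomial of a nonzero relation its {\it $t$-leader}. Multiplying a relation by $x^\beta$ adds $\beta$ to the exponent of its $t$-leader. Let $\rel_n$ be the finite-dimensional space of relations involving only monomials with $|\mu|\leq n$. Its set $\Sigma_t(n)$ of $t$-leaders has exactly $\dim\rel_n$ elements.

Apply Dickson's lemma to the pairs $(\mu,\,n-|\mu|)$ with $\mu\in\Sigma_s(n)$. It yields finitely many relations $u_k\in\rel_{n_k}$ such that, for every $n$, each element of $\Sigma_s(n)$ is the $s$-leader of some $x^\beta u_k$ with $n_k+\sum\beta_i\leq n$. For $t>s$ close enough to $s$, each $u_k$ has the same $t$-leader as $s$-leader. Then $\Sigma_s(n)\subset\Sigma_t(n)$ for all $n$, and equality follows by counting.

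Since $G_t=0$, each $e_j$ is the $t$-leader of a relation, hence also the $s$-leader of a relation. The class of $e_j$ in $G_s/\n G_s$ is therefore a combination of classes of smaller generators. By induction, all these classes vanish.

\step{Step 2: $\n G_s\neq G_s$.}
If $s=0$ or $s$ is irrational, then $\deg_s\mu$ determines $|\mu|$. In that case $G_s$ has a $\Z$-grading, bounded below, in which $\n$ has degree one, and the claim is clear.

Otherwise write $1-s=a/q$ with integers $0<a<q$. The element $\theta e_j$ is a combination of monomials $\mu$ with $|\mu|\leq d_j+1$. As $w(\mu)\geq|\mu|$, these satisfy
\[
\deg_s\mu\leq(1-s)|\mu|\leq\deg_se_j+(1-s).
\]
Since $\theta x^\alpha=x^\alpha(\theta+\sum w_i\alpha_i)$, we get $\theta M^s_{\leq c}\subset M^s_{\leq c+a/q}$. Hence the Rees module
\[
\widetilde M=\bigoplus\nolimits_{n\in\Z}M^s_{\leq n/q}\,\hbar^n\ \subset\ M[\hbar^{\pm1}]
\]
is stable under $D=\hbar^a\theta$. It is also stable under the operators $X_i=\hbar^{q(1-sw_i)}x_i$, and it is finitely generated over the algebra generated by $\hbar$ and the $X_i$. We have
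\[
[X_i,X_j]\in\hbar^q\sum\nolimits_k\C X_k,\qquad[D,X_i]=\hbar^aw_iX_i.
\]
As $q\geq a+1$, the $X_i$ commute on $L=\widetilde M/\hbar^{a+1}\widetilde M$ and make it an $S$-module. It is free over $\C[\hbar]/(\hbar^{a+1})$, since $\widetilde M$ has no $\hbar$-torsion, and $L/\hbar L=G_s$. Lemma \ref{trace} gives $\n G_s\neq G_s$.\qed

\section{Category $\oo$ and Proof of Theorem \ref{duflo}}
\subsection{}
Fix a triangular structure as in \S\ref{tri}. In the commutative case, let $\n^\pm\subset\bar A^\pm$ be finite-dimensional graded subspaces generating $A^\pm$. In the noncommutative case, let $\n^\pm=A_1\cap\bar A^\pm$. These are again finite-dimensional Lie subalgebras generating $A^\pm$, and they are graded because $[\delta,A_1]\subset A_1$.

The Lie algebra $\n=\n^+\oplus(\n^-)^{\mathrm{op}}$ acts on any $A$-bimodule $M$, the first summand on the left and the second on the right. Thus $\n M=\bar A^+M+M\bar A^-$. Give $\n^\pm(\pm i)$ the weight $i$, and put $\theta(v)=\delta v+v\delta$. Then $[\theta,x]=ix$ for $x\in\n$ of weight $i$.

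The module $A$ is finitely generated over $U=\U\n$. In the noncommutative case, $\gr A$ is finitely generated over $\Sym\n$, because $\gr A^\pm$ is finite over the subalgebra generated by its part of degree one. Both properties pass to subquotients. So Theorem \ref{sep} gives
\begin{equation}\label{nonzero}
\n(J/I)\neq J/I\qquad\text{for all two-sided ideals }I\subsetneq J\subset A.
\end{equation}

We may take $V$ graded, so that $A(0)=\sum_{i,j\geq0}A^+(i)V(j-i)A^-(-j)$. The terms with $i=0$ or $j=0$ span a finite-dimensional space. All powers of $\delta$ lie in $A(0)$, so there is a nonzero polynomial $b$ with
\begin{equation}\label{b}
b(\delta)\in\bar A^+A\,\bar A^-.
\end{equation}
Let $\Lambda$ be the finite set of sums of two roots of $b$. For any bimodule $M$, left and right multiplication by $\delta$ induce commuting operators on $M/\n M$, both annihilated by $b$. Hence the eigenvalues of $\theta$ on $M/\n M$ lie in $\Lambda$.

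\subsection{}
Let $U_{\geq k}\subset U$ be the span of the elements of weight $\geq k$. The spaces $A/U_{\geq k}A$ have finite dimension, and $\theta$ acts on them. We need the usual Artin--Rees lemma in the following form.

\begin{lemma}\label{AR}
If $M\subset M'$ are finitely generated $U$-modules, then $M\cap U_{\geq l}M'\subset\n M$ for $l\gg0$.
\end{lemma}

\begin{proof}
The ring $\bigoplus_{k\geq0}U_{\geq k}z^k$ is generated by the finite-dimensional Lie algebra $\bigoplus_{k\geq0}(\n\cap U_{\geq k})z^k$, so it is noetherian. Its module $\bigoplus U_{\geq k}M'z^k$ is finitely generated. Hence the submodule $\bigoplus(M\cap U_{\geq k}M')z^k$ is generated in degrees $\leq c$ for some $c$. Any $l>c$ will do.
\end{proof}

\begin{proposition}\label{detect}
There is $k\geq1$ such that any two-sided ideals $I\subsetneq J$ have different images in $A/U_{\geq k}A$.
\end{proposition}

\begin{proof}
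For a finite-dimensional $\C[\theta]$-module $W$, let $W^\Lambda$ be the sum of the generalized eigenspaces with eigenvalues in $\Lambda$. This is an exact functor. The eigenvalues of $\theta$ on $U_{\geq i}A/U_{\geq i+1}A$ lie in $\Lambda+i$, since that space is a quotient of $(U_{\geq i}/U_{\geq i+1})\otimes(A/\n A)$. Choose $k\geq1$ such that $\Lambda+i$ is disjoint from $\Lambda$ for all $i\geq k$. Then
\begin{equation}\label{iso}
(A/U_{\geq l}A)^\Lambda\ \xrightarrow{\ \sim\ }\ (A/U_{\geq k}A)^\Lambda\qquad\text{for all }l\geq k.
\end{equation}

Write $I_l\subset J_l$ for the images of $I$ and $J$ in $A/U_{\geq l}A$, and apply Lemma \ref{AR} to $M=J/I\subset A/I$. For $l\gg0$, it shows that $J_l/I_l$ surjects onto $M/\n M$. The latter space is nonzero by \eqref{nonzero}, and all its eigenvalues lie in $\Lambda$. Hence $I_l^\Lambda\neq J_l^\Lambda$, and \eqref{iso} gives $I_k^\Lambda\neq J_k^\Lambda$.
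\end{proof}

\subsection{Proof of Theorem \ref{duflo}.}
By Proposition \ref{detect}, the length of the bimodule $A$ is at most $\dim A/U_{\geq k}A$. Annihilators of simple objects of $\oo$ are primitive, and primitive ideals are prime. It remains to realize a given prime ideal $I$ as such an annihilator. Consider the left module
\[
M=A\Big/\Bigl(I+\sum\nolimits_{j\geq k}A\cdot A^-(-j)\Bigr).
\]
Its annihilator $J$ satisfies $I\subset J\subset I+U_{\geq k}A$. So $J=I$, by Proposition \ref{detect}.

We check that $M$ is an object of $\oo$ of finite length. It is graded, because $I$ is stable under $\ad\delta$. It is generated over $A^+$ by the image of the finite-dimensional space $\sum_{j<k}VA^-(-j)$. So its homogeneous components have finite dimension and their degrees are bounded below. In particular, $M\in\oo$.

Write $M=A^+W$, where $W$ is a finite sum of homogeneous components; such a sum is stable under $\delta$. Then $M$ is the sum of the finite-dimensional generalized $\delta$-eigenspaces $M_\lambda=\sum_{i\geq0}A^+(i)W_{\lambda-i}$, and the eigenvalues lie in finitely many translates of $\Z_{\geq0}$. In any nonzero subquotient of $M$, take a $\delta$-eigenvector whose eigenvalue has minimal real part. It is killed by $\bar A^-$, so by \eqref{b} its eigenvalue is a root of $b$. Thus the length of $M$ is at most $\sum_{b(\lambda)=0}\dim M_\lambda$.

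The composition factors of $M$ are simple objects of $\oo$, and their annihilators contain $I$. The product of these annihilators, in a suitable order, kills $M$ and so lies in $I$. Since $I$ is prime, one of them equals $I$.\qed

\begin{thebibliography}{BrGo}
\bibitem[ACG]{ACG} A. Assi, F. Castro-Jim\'enez, M. Granger, {\it The Gr\"obner fan of an $A_n$-module.} J. Pure Appl. Algebra {\bf 150} (2000), 27--39.
\bibitem[BoBr]{BoBr} W. Borho, J.-L. Brylinski, {\it Differential operators on homogeneous spaces I, III.} Invent. Math. {\bf 69} (1982), 437--476; {\bf 80} (1985), 1--68.
\bibitem[BoKr]{BoKr} W. Borho, H. Kraft, {\it \"Uber die Gelfand--Kirillov-Dimension.} Math. Ann. {\bf 220} (1976), 1--24.
\bibitem[BrGo]{BrGo} K. Brown, I. Gordon, {\it Poisson orders, symplectic reflection algebras and representation theory.} J. Reine Angew. Math. {\bf 559} (2003), 193--216.
\bibitem[Du]{Du} M. Duflo, {\it Sur la classification des id\'eaux primitifs dans l'alg\`ebre enveloppante d'une alg\`ebre de Lie semi-simple.} Ann. of Math. {\bf 105} (1977), 107--120.
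\bibitem[EGA]{EGA} A. Grothendieck, {\it \'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie.} Publ. Math. IH\'ES {\bf 24} (1965).
\bibitem[Ga]{Ga} O. Gabber, {\it The integrability of the characteristic variety.} Amer. J. Math. {\bf 103} (1981), 445--468.
\bibitem[Gi]{Gi} V. Ginzburg, {\it On primitive ideals.} Selecta Math. (N.S.) {\bf 9} (2003), 379--407; arXiv:math/0202079.
\bibitem[HL]{HL} D. Huybrechts, M. Lehn, {\it The geometry of moduli spaces of sheaves.} 2nd ed., Cambridge Univ. Press, 2010.
\bibitem[J]{J} A. Joseph, {\it On the associated variety of a primitive ideal.} J. Algebra {\bf 93} (1985), 509--523.
\bibitem[KT]{KT} M. Kashiwara, T. Tanisaki, {\it The characteristic cycles of holonomic systems on a flag manifold related to the Weyl group algebra.} Invent. Math. {\bf 77} (1984), 185--198.
\bibitem[La]{La} S. Langton, {\it Valuative criteria for families of vector bundles on algebraic varieties.} Ann. of Math. {\bf 101} (1975), 88--110.
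\bibitem[Lau]{Lau} Y. Laurent, {\it Polygone de Newton et $b$-fonctions pour les modules microdiff\'erentiels.} Ann. Sci. \'Ecole Norm. Sup. {\bf 20} (1987), 391--441.
\bibitem[Lo1]{Lo1} I. Losev, {\it Finite dimensional representations of W-algebras.} arXiv:0807.1023.
\bibitem[Lo2]{Lo2} I. Losev, {\it Canonical filtrations on Harish-Chandra modules.} arXiv:2309.12007.
\bibitem[Ma]{Ma} M. Martino, {\it The associated variety of a Poisson prime ideal.} arXiv:math/0405253.
\bibitem[Vo]{Vo} D. Vogan, {\it Associated varieties and unipotent representations.} In: Harmonic analysis on reductive groups, Progr. Math. {\bf 101}, Birkh\"auser, 1991, 315--388.
\end{thebibliography}
\end{document}
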